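\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main} (Revisited)}
\newtheorem*{treeagain}{Theorem~\ref{thm:tree} (Revisited)}

\newcommand{\opt}{\mathrm{OPT}}

\title{Network Design with Bounded Distances\\ via Unweighted Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chimani and Spoerhase gave a bi-criteria
$(2+\varepsilon,O(n^{1/2+\varepsilon}))$-approximation for finding a
cheapest spanning subgraph of bounded diameter in a digraph with
independent edge costs and lengths. We give a short, self-contained
proof of this theorem, with the stronger guarantee
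$(2,O(\sqrt n\log n))$. The algorithm is deterministic: it computes
shortest paths and runs greedy set cover on $n$ explicit, unweighted
sets.

Applied recursively, the same argument proves their theorem on directed
shallow-light Steiner trees, with ratio $O(|R|^{\varepsilon})$ for
terminal set $R$ and with no violation of the distance bounds. This in
turn gives a $(2,O(n^{\varepsilon}))$-approximation for the first
problem.
\end{abstract}

\section{Introduction}

The subject of this note is a problem posed by Dodis and
Khanna~\cite{DK}.

\begin{definition}[Directed Network Design with Bounded Distances]
\label{def:nd}
An instance consists of a digraph $G=(V,E)$, costs
$c\colon E\to\mathbb N$, lengths $\ell\colon E\to\mathbb N$, and a bound
$L\in\mathbb N$. A spanning subgraph is feasible if it contains a
$u$-$v$ path of length at most $L$ for all $u,v\in V$. The task is to
find a feasible subgraph of least total cost.
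\end{definition}

Throughout, $n=|V|$, $m=|E|$, and $\bar\ell_H(u,v)$ is the
$\ell$-distance from $u$ to $v$ in a subgraph $H$. Instances are assumed
to be feasible, and $\opt$ is the optimum cost. A
\emph{$(\beta,\rho)$-approximation} is a polynomial-time algorithm whose
output meets the distance bounds up to a factor $\beta$ and costs at
most $\rho\cdot\opt$.

Dodis and Khanna obtained the ratio $O(n\log L)$ for polynomially
bounded lengths. The main theorem of Chimani and Spoerhase~\cite{CS} is
a randomized $(2+\varepsilon,O(n^{1/2+\varepsilon}))$-approximation for
arbitrary lengths and every fixed $\varepsilon>0$.
Section~\ref{sec:nd}, which can be read on its own, proves it in the
following stronger form.

\begin{theorem}\label{thm:main}
Directed network design with bounded distances has a deterministic
$(2,O(\sqrt n\log n))$-approximation.
\end{theorem}

The proof in~\cite{CS} distinguishes thin and thick node pairs. For the
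thin pairs, it solves an exponential-size LP by the ellipsoid method,
rounds it at random, and counts cuts. For the thick pairs, it samples
roots and connects each of them to and from all nodes. All pairs have
the same bound $L$, however, so an in-tree and an out-tree of depth $L$
at a \emph{single} root already give diameter at most $2L$. (This device
is familiar from strongly connected subgraphs~\cite{FJ}.) The real
difficulty is to find such trees cheaply, which is the case $R=V$,
$d\equiv L$ of the second problem in~\cite{CS}.

\begin{definition}[Directed Shallow-Light Steiner Trees]\label{def:tree}
An instance consists of $G,c,\ell$ as above, a root $r\in V$, terminals
$R\subseteq V$, and bounds $d\colon R\to\mathbb N$. The task is to find
a cheapest out-tree $T\subseteq G$ with root $r$ such that
$\bar\ell_T(r,t)\le d(t)$ for all $t\in R$.
\end{definition}

Chimani and Spoerhase give a
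$(1+\varepsilon,O(|R|^{\varepsilon}))$-approximation by extending the
recursive greedy method of Zelikovsky~\cite{Zel}, Kortsarz and
Peleg~\cite{KP}, and Charikar et al.~\cite{Cha}. Alternatively, one can
round the lengths and reduce to directed Steiner tree in a layered
graph; see Chekuri and Jain~\cite{CJ}. Both routes rest on a
height-reduction lemma~\cite{Zel,HRZ} and on an analysis of the cost per
terminal of partial solutions. Even with only two levels, each greedy
step searches over a branch node, the length spent in reaching it, and
the number of terminals below it. For polynomially bounded lengths,
Grigorescu, Kumar, and Lin~\cite{GKL} obtain the ratio
$\tilde O(|R|^{\varepsilon})$ with no violation of the bounds.

Our simplification is to fix the \emph{cost} of every path in advance.
Each node $t$ is reached through a hub $v$. We allow cost about $\opt$
from $r$ to $v$ and about $\opt/\sqrt n$ from $v$ to $t$, and we take
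the shortest paths within these budgets. Each hub then serves a fixed
set of nodes, all hubs have the same price, and one walk around an
optimum tree shows that $2\lceil\sqrt n\,\rceil$ hubs suffice. What
remains is unweighted set cover. No length is ever guessed or rounded.
In Section~\ref{sec:tree} we use several levels of hubs to reprove and
strengthen the tree theorem as well.

\begin{theorem}\label{thm:tree}
For every fixed $\varepsilon>0$, directed shallow-light Steiner trees
have a deterministic $(1,O(|R|^{\varepsilon}))$-approximation.
\end{theorem}

The individual tools are known, and we prove each in the form we need.
Greedy choice of a path followed by a star of paths is the basic step
in~\cite{Zel,KP,Cha}. Lemma~\ref{lem:path} is the usual rounding for
restricted shortest paths~\cite{Has}, Lemma~\ref{lem:split} is tour
splitting~\cite{FHK}, and the greedy set cover bound is
classical~\cite{Joh}. For undirected length-constrained trees,
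Hershkowitz and Huang have used Euler tours~\cite{HH1} and, in planar
graphs, shortest paths under a cost budget~\cite{HH2}. The induction in
Lemma~\ref{lem:cover} is the greedy coverage argument of Chekuri and
Kumar~\cite{CK} and Chekuri and P\'al~\cite{CP}. Ghuge and
Nagarajan~\cite{GN} apply it to directed trees, also with deadlines, in
quasi-polynomial time. Without lengths, a cost budget and trees with a
common branching factor also appear in a recent reduction for directed
Steiner tree~\cite{Bar}.

\section{Network Design with Bounded Distances}\label{sec:nd}

We may assume $\opt>0$, since we can first test whether the edges of
cost zero contain a solution. The algorithm works with a \emph{budget}
$B$. It tries all values $B=2^jc(e)$ with $c(e)>0$ and
$0\le j\le\lceil\log_2m\rceil$, and keeps the cheapest result. The most
expensive edge $e$ of an optimum solution has $c(e)\le\opt\le m\,c(e)$,
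so one of these budgets satisfies $\opt\le B\le2\,\opt$.

\subsection{Paths and Subtrees}

\begin{lemma}\label{lem:path}
Given $u,v\in V$ and a rational $b>0$, we can compute in polynomial time
a value $\lambda_b(u,v)\in\mathbb N\cup\{\infty\}$ and, if it is finite,
a $u$-$v$ path $P_b(u,v)$ of length $\lambda_b(u,v)$ and cost at most
$2b$, such that every $u$-$v$ path of cost at most $b$ has length at
least $\lambda_b(u,v)$.
\end{lemma}

\begin{proof}
Give each edge the size $s(e)=\lfloor n\,c(e)/b\rfloor$. Let $P_b(u,v)$
be a shortest $u$-$v$ path among those of total size at most $n$, and
let $\lambda_b(u,v)$ be its length, or $\infty$ if there is none. To
find it, run Dijkstra's algorithm from $(u,0)$ on
$V\times\{0,\dots,n\}$, where an edge $xy$ leads from $(x,j)$ to
$(y,j+s(xy))$, and delete any cycles from the resulting walk in $G$.
Every path of cost at most $b$ has size at most $n$, so it is a
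candidate. Since $P_b(u,v)$ has fewer than $n$ edges and
$c(e)\le(s(e)+1)b/n$, it costs at most $2b$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $b>0$ and let $q\ge1$ be an integer. The nodes of an out-tree $T$ of
cost at most $b$ can be covered by at most $2q$ out-trees contained in
$T$, each of cost at most $b/q$.
\end{lemma}

\begin{proof}
Walk around $T$, ignoring directions and traversing each edge twice.
Label every visit to a node with the cost of the walk so far. The labels
lie in $[0,2b]$, which we divide into $2q$ intervals of length $b/q$.
The visits with labels in one interval, if any, are consecutive and form
a walk of cost at most $b/q$. The nodes and edges of this walk form a
connected subgraph of $T$, that is, an out-tree (possibly a single
node).
\end{proof}

\subsection{Hubs and Overall Algorithm}

Fix any node $r$ and let $q=\lceil\sqrt n\,\rceil$. For every $v\in V$,
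define the set of nodes that $v$ can serve as a hub:
\[
  S_v=\{\,t\in V:\ \lambda_B(r,v)+\lambda_{B/q}(v,t)\le L\,\}.
\]

\begin{lemma}\label{lem:hubs}
If $B\ge\opt$, then $V$ is the union of at most $2q$ of the sets $S_v$.
\end{lemma}

\begin{proof}
Let $T$ be a shortest-path out-tree from $r$ within an optimum solution.
It spans $V$ and costs at most $B$. Apply Lemma~\ref{lem:split} with
$b=B$. Let $v$ be the root of one of the resulting trees, and let $t$ be
a node of that tree. In $T$, the $r$-$v$ path costs at most $B$, the
$v$-$t$ path costs at most $B/q$, and their lengths add up to
$\bar\ell_T(r,t)\le L$. By Lemma~\ref{lem:path}, $t\in S_v$.
\end{proof}

For each budget $B$ for which the sets $S_v$ cover $V$, the algorithm
starts with all nodes uncovered and repeats the following round until
all are covered:
\begin{quote}
Choose a set $S_v$ with the most uncovered nodes. Buy $P_B(r,v)$. For
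each uncovered $t\in S_v$, buy $P_{B/q}(v,t)$ and mark $t$ as covered.
\end{quote}
Let $H_{\mathrm{out}}$ be the cheapest of the subgraphs bought in this
way. Obtain $H_{\mathrm{in}}$ by doing the same, with the same $r$, in
the reverse of $G$, and reversing the result. The output is
$H_{\mathrm{in}}\cup H_{\mathrm{out}}$.

\begin{mainagain}
This algorithm returns a spanning subgraph of cost
$O(\sqrt n\log n)\cdot\opt$ in which all distances are at most $2L$. It
runs in polynomial time, using a number of arithmetic operations that is
polynomial in $n$.
\end{mainagain}

\begin{proof}
By the definition of $S_v$, the graph $H_{\mathrm{out}}$ contains a path
of length at most $L$ from $r$ to every node. Likewise,
$H_{\mathrm{in}}$ contains one from every node to $r$. So all distances
in the union are at most $2L$.

Consider a budget with $\opt\le B\le2\,\opt$. By Lemma~\ref{lem:hubs},
each round covers at least a $1/(2q)$ fraction of the uncovered nodes,
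so there are at most $2q\ln n+1$ rounds. We pay at most $2B$ per round
and $2B/q$ per node. Hence
\[
  c(H_{\mathrm{out}})\le(2q\ln n+1)\cdot2B+n\cdot\frac{2B}{q}
  =O(\sqrt n\log n)\cdot\opt.
\]
Reversing $G$ does not change $\opt$, so the same bound holds for
$H_{\mathrm{in}}$.

Finally, each of the $O(m\log m)$ budgets requires $O(n^2)$ applications
of Lemma~\ref{lem:path} and at most $n$ rounds in each direction.
\end{proof}

\section{Shallow-Light Steiner Trees in Digraphs}\label{sec:tree}

Now $\opt$ refers to an instance of Definition~\ref{def:tree} with
$k=|R|$ terminals. As before, we assume $\opt>0$ and try the same
budgets $B$. Fix a number of levels $h\ge1$ and set
\[
  q=\lceil k^{1/h}\rceil,\qquad b_i=B/q^{\,h-i}\quad(0\le i\le h).
\]
Thus $b_h=B$, $b_{i-1}=b_i/q$, and $b_0\le B/k$.

\subsection{Algorithm}

Algorithm~\ref{alg:serve} takes a level $i$, a hub $v$, the length $a$
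already spent in reaching $v$, and a set $U$ of terminals. It returns
the set $X\subseteq U$ of terminals that it serves, together with the
subgraph $H$ that serves them. On level $0$ it connects terminals
directly. On higher levels it greedily selects $2q$ hubs for the level
below. The choice $w=v$ is always available, because
$\lambda_{b_i}(v,v)=0$.

\begin{algorithm}[ht]
\caption{Serving terminals from a hub $v$ on level $i$}\label{alg:serve}
\begin{algorithmic}[1]
\Procedure{Serve}{$i,v,a,U$}
  \If{$i=0$}
    \State $X\gets\{t\in U: a+\lambda_{b_0}(v,t)\le d(t)\}$
    \State \textbf{return} $\bigl(X,\ \bigcup_{t\in X}P_{b_0}(v,t)\bigr)$
  \EndIf
  \State $X\gets\emptyset$, \ $H\gets\emptyset$
  \For{round $j=1,\dots,2q$}
    \For{each $w\in V$ with $\lambda_{b_i}(v,w)<\infty$}
      \State $(X_w,H_w)\gets\textsc{Serve}(i-1,\,w,\,a+\lambda_{b_i}(v,w),\,U\setminus X)$
    \EndFor
    \State choose such a $w$ with $|X_w|$ largest
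    \State $X\gets X\cup X_w$, \ $H\gets H\cup P_{b_i}(v,w)\cup H_w$
  \EndFor
  \State \textbf{return} $(X,H)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

For each budget, we start with $U=R$ and repeatedly call
$\textsc{Serve}(h,r,0,U)$, removing the served terminals from $U$. If
one of these calls serves no terminal, we abandon the budget. Once $U$
is empty, we take a shortest-path out-tree from $r$ in the union of the
returned subgraphs. The output is the cheapest such tree over all
budgets.

\subsection{Analysis}

We first bound the lengths and the cost of what a call returns, and then
the number of terminals that it serves.

\begin{lemma}\label{lem:cost}
If $\textnormal{\textsc{Serve}}(i,v,a,U)$ returns $(X,H)$, then
$a+\bar\ell_H(v,t)\le d(t)$ for all $t\in X$, and
$c(H)\le2b_0|X|+4q(2^i-1)b_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$, both claims follow from
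Lemma~\ref{lem:path}. For $i\ge1$, the length claim carries over because
the call at $w$ adds the length of $P_{b_i}(v,w)$ to $a$. The $2q$
chosen sets $X_w$ are disjoint, so their terms $2b_0|X_w|$ add up to
$2b_0|X|$. Since $qb_{i-1}=b_i$, the remaining cost is at most
\[
  2q\bigl(2b_i+4q(2^{i-1}-1)b_{i-1}\bigr)=4q(2^i-1)b_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
Let $Y\subseteq U$, and let $T\subseteq G$ be an out-tree with root $v$
and cost at most $b_i$ such that $a+\bar\ell_T(v,t)\le d(t)$ for all
$t\in Y$. Then the set $X$ returned by
$\textnormal{\textsc{Serve}}(i,v,a,U)$ satisfies $|X|\ge|Y|/(i+1)$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$, Lemma~\ref{lem:path} gives
$Y\subseteq X$.

Let $i\ge1$. By Lemma~\ref{lem:split}, the nodes of $T$ are covered by
out-trees $T_1,\dots,T_p\subseteq T$ with $p\le2q$, each of cost at most
$b_{i-1}$. Let $w_j$ be the root of $T_j$. Let
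$Y_j=(Y\setminus X)\cap V(T_j)$, where $X$ is the set finally returned.
The $v$-$w_j$ path in $T$ costs at most $b_i$, so
$\lambda_{b_i}(v,w_j)\le\bar\ell_T(v,w_j)$. Hence every $t\in Y_j$
satisfies
\[
  a+\lambda_{b_i}(v,w_j)+\bar\ell_{T_j}(w_j,t)
  \le a+\bar\ell_T(v,t)\le d(t).
\]
Round $j$ makes a call at $w_j$. Its terminal set contains $Y_j$, as no
member of $Y_j$ is ever added to $X$. By the induction hypothesis for
$T_j$ and $Y_j$, this call serves at least $|Y_j|/i$ terminals. So the
greedy choice in round $j$ adds at least that many new terminals to $X$.
Summing over $j$ gives $|X|\ge|Y\setminus X|/i$, and therefore
$|Y|\le|X|+|Y\setminus X|\le(i+1)|X|$.
\end{proof}

\begin{treeagain}
For fixed $\varepsilon>0$ and $h=\lceil2/\varepsilon\rceil$, this
algorithm runs in polynomial time and returns an out-tree of cost
$O(k^{\varepsilon})\cdot\opt$ that meets all distance bounds.
\end{treeagain}

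\begin{proof}
By Lemma~\ref{lem:cost}, every budget that is not abandoned yields a
tree meeting all bounds. Consider a budget with $\opt\le B\le2\,\opt$.
Apply Lemma~\ref{lem:cover} with an optimum tree and $Y=U$. It shows
that each top-level call serves at least a $1/(h+1)$ fraction of the
remaining terminals. So this budget is not abandoned, and there are at
most $(h+1)\ln k+1$ such calls. By Lemma~\ref{lem:cost}, their total
cost is at most
\[
  2b_0k+\bigl((h+1)\ln k+1\bigr)\cdot4q\,2^hB
  =O\bigl(h\,2^hk^{1/h}\log(2k)\bigr)\cdot\opt,
\]
which is $O(k^{\varepsilon})\cdot\opt$ for our choice of $h$.

Every budget leads to at most $k$ top-level calls. The recursion has
depth $h$ and branching at most $2qn\le2n^2$. Thus the algorithm uses
$n^{O(h)}$ arithmetic operations, on numbers of polynomial size.
\end{proof}

\section{Conclusions: A Better Ratio for Network Design}

Using the recursive algorithm for the two trees of Section~\ref{sec:nd}
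lowers the ratio further, at the price of a larger running time.

\begin{corollary}
For every fixed $\varepsilon>0$, directed network design with bounded
distances has a deterministic $(2,O(n^{\varepsilon}))$-approximation.
\end{corollary}

\begin{proof}
Fix a root $r$ and apply Theorem~\ref{thm:tree}, with $R=V$ and
$d\equiv L$, to $G$ and to its reverse. An optimum network contains both
an out-tree and an in-tree of depth at most $L$ at $r$. So each computed
tree costs at most $O(n^{\varepsilon})$ times as much as that network.
The union of the two trees in $G$ has diameter at most $2L$.
\end{proof}

Chimani and Spoerhase~\cite{CS} also apply their tree theorem to
light-weight directed spanners, and Theorem~\ref{thm:tree} can take its
place there. In that problem the distance bound depends on the pair, so
one root no longer suffices, and we do not simplify the LP part of that
application.

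\end{document}
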